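\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title[Restricted projections to planes]{An elementary proof of the restricted projection theorem for planes in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{restricted projections, exceptional sets, biorthogonality}
\subjclass[2020]{28A78, 42B15}

\begin{document}

\begin{abstract}
Let $\gamma$ be a non-degenerate $C^2$ curve on the unit sphere of $\R^3$, and let $\pi_\theta$ project orthogonally onto $\gamma(\theta)^\perp$. Gan, Guo, Guth, Harris, Maldague and Wang showed that, for a Borel set $A$, the parameters with $\dim\pi_\theta(A)<s$ form a set of dimension at most $\max\{1+s-\dim A,0\}$, and that almost every $\pi_\theta(A)$ has positive area if $\dim A>2$. Their proofs rest on the Bourgain--Demeter decoupling theorem. We deduce both results from one $L^4$ inequality, which we prove in full from Plancherel's theorem and Riesz--Thorin interpolation.
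\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout the paper $\gamma:[0,1]\to\mathbb S^2$ is a $C^2$ curve which is \emph{non-degenerate}, meaning that $\det(\gamma,\gamma',\gamma'')$ has no zeros. We write $\pi_\theta$ for the orthogonal projection of $\R^3$ onto the plane $\gamma(\theta)^\perp$, and $\dim$ for Hausdorff dimension. Our purpose is to give a short, self-contained proof of the following theorem of Gan, Guo, Guth, Harris, Maldague and Wang \cite{GGGHMW}.

\begin{theorem}\label{main}
If $A\subset\R^3$ is Borel, $\alpha=\dim A$ and $0\le s\le2$, then
\[
\dim\{\theta\in[0,1]:\dim\pi_\theta(A)<s\}\le\max\{1+s-\alpha,0\}.
\]
\end{theorem}

Letting $s$ increase to $\min\{2,\alpha\}$ gives a theorem of Marstrand type.

\begin{corollary}\label{cor}
For every Borel set $A\subset\R^3$, the equality $\dim\pi_\theta(A)=\min\{2,\dim A\}$ holds for almost all $\theta$.
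\end{corollary}

The second main result of \cite{GGGHMW} has a separate and longer proof there. Here it takes a few more lines, and comes with a bound for the exceptional set.

\begin{theorem}\label{area}
If $A\subset\R^3$ is Borel and $\alpha=\dim A>2$, then
\[
\dim\{\theta\in[0,1]:\cH^2(\pi_\theta(A))=0\}\le3-\alpha.
\]
In particular, $\cH^2(\pi_\theta(A))>0$ for almost all $\theta$.
\end{theorem}

\subsection{Background}
By the theorems of Marstrand \cite{Marstrand} and Mattila \cite{Mattila75}, almost every orthogonal projection of a Borel set has the largest possible dimension. F\"assler and Orponen \cite{FO} conjectured that in $\R^3$ this remains true for the lines spanned by a non-degenerate curve, and for the planes orthogonal to it. For lines, see \cite{KOV,PYZ,GGM}. The case of planes was settled in \cite{GGGHMW}. The proof of Theorem~\ref{main} given there discretizes the problem and applies the high-low method together with the $L^6$ decoupling theorem of Bourgain and Demeter \cite{BD}. The proof of positive area also uses wave packets and a refined decoupling inequality.

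Gan, Guo and Wang \cite{GGW} extended the dimension theorem to $\R^n$, again by decoupling. Katz, Wu and Zahl \cite{KWZ} reached the model case of Corollary~\ref{cor} through a variant of Wolff's circular maximal theorem. Harris \cite{Harris} showed that almost every projection of a Frostman measure of exponent greater than $2$ has a density in $L^{4/3}$, the space used below. Jeon and Oh \cite{JO} recently proved the positive measure theorem for smooth curves in all dimensions. They avoid refined decoupling, but keep decoupling and wave packets.

The proof below quotes no decoupling theorem, maximal inequality or projection theorem. It also needs no discretization, wave packets or pigeonholing. Its inputs are Frostman's lemma, Plancherel's theorem and the Riesz--Thorin theorem.

\subsection{An overview of the argument}
Let $\nu$ be a $t$-dimensional measure on the parameters. By duality, we must estimate an average $\int f_\theta\,d\nu(\theta)$, where $f_\theta$ has frequency about $R$ and is essentially constant in the direction $\gamma(\theta)$. A frequency $\xi$ occurs in $f_\theta$ only if $\phi_\xi(\theta)=\xi\cdot\gamma(\theta)$ is $O(1)$. A gain of $R^{-t/p}$ in $L^p$, for any one finite $p$, gives the theorems.

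Consider first the analogous problem in the plane. There $\phi_\xi$ crosses zero with slope about $R$, so each $\xi$ occurs only for a set of parameters of measure $O(R^{-t})$. Plancherel's theorem gains $R^{-t/2}$ in $L^2$, and this is Falconer's exceptional set estimate \cite{Falconer}.

In $\R^3$ the slope can be small. On an interval $I$ of length $\rho$, we split the average into a high part, where $|\phi_\xi'|\gtrsim R\rho/K$, and a low part. Here $K$ is a large constant. The planar argument handles the high part. In the low part, $\phi_\xi$ is close to a multiple of $(\theta-p)^2$ for some point $p$. The sum of two such squares determines both points, so the low parts of the $K$ subintervals of $I$ are biorthogonal. We then repeat the splitting on each subinterval.

In $L^p$, the high parts at scale $\rho$ contribute $\rho^{t(1/2-2/p)}R^{-t/p}$. This is acceptable at all scales as soon as $p\ge4$, and $p=4$ is exactly the exponent at which biorthogonality applies.

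The ingredients have earlier sources. Splitting by the size of $\phi_\xi'$ is the frequency decomposition of \cite{GGGHMW}. Our operator is the adjoint of a restricted X-ray transform. For smooth curves, Lebesgue measure and large $p$, its gain of $1/p$ derivatives was proved by Pramanik and Seeger \cite{PSxray} from Wolff's inequality. Biorthogonality in $L^4$ is due to Fefferman \cite{Fefferman} and C\'ordoba \cite{Cordoba}. The idea of treating a short piece of a cone as a parabola at successive scales comes from \cite{PS} and \cite{BD}; see also \cite{GWZ}. Iterating our estimate for the low part amounts to proving the known, and much easier, $L^4$ case of cone decoupling. What we add is the observation that this case already gives the full exceptional set estimate and positive area, and the arrangement of the proof as a single recursion.

\medskip
\noindent{\bf Notation.}
\begin{enumerate}
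\item The constants in $\lesssim$ and $O(\cdot)$ may depend on the curve and on fixed cutoff functions. Any other dependence is shown by a subscript.
\item We set $\wh f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$ and call the support of $\wh f$ the \emph{spectrum} of $f$. For $\xi\in\R^3$ we write $\xi'=(\xi_2,\xi_3)$.
\item A compactly supported Borel measure $\mu$ is \emph{$a$-Frostman} if $\mu(B(x,r))\le r^a$ for all closed balls. By Frostman's lemma \cite[Theorem~8.8]{Mattila}, every Borel set of dimension greater than $a>0$ contains the support of a non-zero $a$-Frostman measure.
\end{enumerate}

\section{Proof of Theorem~\ref{main}}

We begin by choosing coordinates. Since $\gamma\times\gamma'\ne0$, near any given parameter we can permute the axes so that $\gamma_1\ne0$ and $(\gamma_2/\gamma_1)'\neq0$. Taking $\gamma_2/\gamma_1$ as the parameter is a $C^2$ change of variable, and it makes $\gamma(\theta)$ a multiple of $(1,\theta,g(\theta))$ with $g\in C^2$. These operations multiply $\det(\gamma,\gamma',\gamma'')$ by a non-vanishing factor, so $g''\ne0$. Finitely many such pieces cover the curve. We may therefore let $\theta$ range over a compact interval $J$ with $|J|\le1$, on which $g''$ is continuous and non-zero. The map
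\[
\Pi_\theta(x)=(x_2-\theta x_1,\ x_3-g(\theta)x_1)
\]
has the same kernel as $\pi_\theta$, so the two differ by a linear isomorphism of planes. It is enough to prove both theorems for $\Pi_\theta$, $\theta\in J$.

Fix a real Schwartz function $\chi$ on $\R$, with spectrum in $[-1,1]$ and with $\chi\ge1$ on $[-1,1]$. Given a measure $\nu$ on $J$ and a function $h(\theta,y)=h_\theta(y)$ on $J\times\R^2$, put
\[
Th(x)=\chi(x_1)\int_J h_\theta(\Pi_\theta x)\,d\nu(\theta),\qquad x\in\R^3.
\]
Norms of $h$ are taken with respect to $d\nu\,dy$. For $h\in L^2$, the substitution $y=\Pi_\theta x$ gives
\begin{equation}\label{FT}
\wh{Th}(\xi)=\int_J\wh\chi(\phi_\xi(\theta))\,\wh{h_\theta}(\xi')\,d\nu(\theta),
\qquad \phi_\xi(\theta):=\xi_1+\xi_2\theta+\xi_3g(\theta).
\end{equation}
Everything will follow from the next inequality.

\begin{theorem}\label{L4}
Let $0<t\le1$ and let $\nu$ be a $t$-Frostman measure on $J$. Let $R\ge1$ and $h\in L^2\cap L^4$, and suppose that each $h_\theta$ has spectrum in $\{R/2\le|\xi'|\le2R\}$. Then, for every $\e>0$,
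\[
\|Th\|_{L^4(\R^3)}\lesssim_\e R^{-t/4+\e}\|h\|_4.
\]
\end{theorem}

\subsection{Reduction to the $L^4$ inequality}
Let $\psi$ be a smooth, real, radial function on $\R^2$ that equals $1$ on $B(0,1)$ and is supported in $B(0,2)$. Let $P_0$ be the Fourier multiplier with symbol $\psi$, and for $j\ge1$ let $P_j$ have symbol $\psi(2^{-j}\cdot)-\psi(2^{1-j}\cdot)$. For a measure $\mu$ on $\R^3$, let $\mu_\theta$ be its image under $\Pi_\theta$, and set
\[
S_s(\theta)=\sum_{j\ge0}2^{-j(2-s)/4}\,\|P_j\mu_\theta\|_{L^{4/3}(\R^2)}.
\]
This is a Borel function of $\theta$, because $P_j\mu_\theta(y)$ is continuous in $(\theta,y)$.

\begin{proposition}\label{prop}
Let $0<a\le3$ and $0\le s\le2$, and let $\mu$ be an $a$-Frostman measure supported in the unit ball of $\R^3$. Then
\[
\dim\{\theta\in J:S_s(\theta)=\infty\}\le\max\{1+s-a,0\}.
\]
\end{proposition}

\begin{proof}[Proof, assuming Theorem~\ref{L4}]
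If the bound fails, then $\{S_s=\infty\}$ supports a non-zero $t$-Frostman measure $\nu$ for some $t>\max\{1+s-a,0\}$. We will show that $\int S_s\,d\nu<\infty$, which is a contradiction.

Let $j\ge1$ and $R=2^j$. Let $h$ be a bounded Borel function with compact support, and put $F=T(P_jh)$, where $P_j$ acts in $y$. The kernel of $P_j$ is even and $\chi(x_1)\ge1$ on the support of $\mu$, so
\[
\Big|\iint (P_j\mu_\theta)\,h_\theta\,dy\,d\nu\Big|
=\Big|\iint (P_jh_\theta)(\Pi_\theta x)\,d\nu\,d\mu\Big|\le\int|F|\,d\mu.
\]
The function $F$ is continuous, and by \eqref{FT} its spectrum lies in a ball $B(0,O(R))$. Hence $F=F*\Phi_R$, where $\Phi_R=R^3\Phi(R\,\cdot)$ for a fixed even Schwartz function $\Phi$. The function $|\Phi_R|*\mu$ is $O(1)$ in $L^1$ and, by the Frostman condition, $O(R^{3-a})$ in $L^\infty$. So its $L^{4/3}$ norm is $O(R^{(3-a)/4})$, and Theorem~\ref{L4} gives
\[
\int|F|\,d\mu\le\|F\|_4\,\big\||\Phi_R|*\mu\big\|_{4/3}\lesssim_\e R^{(3-a-t)/4+\e}\|h\|_4.
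\]
By H\"older's inequality, the bound $\nu(J)\le1$, and duality,
\[
\int\|P_j\mu_\theta\|_{4/3}\,d\nu\le\Big(\int\|P_j\mu_\theta\|_{4/3}^{4/3}\,d\nu\Big)^{3/4}\lesssim_\e2^{j((3-a-t)/4+\e)}.
\]
Also $\|P_0\mu_\theta\|_{4/3}\lesssim1$. Therefore
\[
\int S_s\,d\nu\lesssim_\e1+\sum_{j\ge1}2^{j((1+s-a-t)/4+\e)},
\]
and the series converges when $\e$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\alpha>0$ and $s>0$. Let $0<a<\alpha$. After a dilation, there is a non-zero $a$-Frostman measure $\mu$ supported in $A\cap B(0,1)$. It suffices to show that
\begin{equation}\label{claim}
S_s(\theta)<\infty\quad\Longrightarrow\quad\dim\Pi_\theta(A)\ge s,
\end{equation}
since we can then apply Proposition~\ref{prop} and let $a\to\alpha$.

Fix a Schwartz function $\Psi\ge0$ on $\R^2$ with spectrum in $B(0,1)$ and with $\int_{B(0,1)}\Psi=1$, and let $\Psi_k=4^k\Psi(2^k\cdot)$. Then $\Psi_k*\mu_\theta=\Psi_k*\sum_{j\le k}P_j\mu_\theta$, and so
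\[
\|\Psi_k*\mu_\theta\|_{4/3}\lesssim2^{k(2-s)/4}S_s(\theta).
\]
Let $U$ be a union of $M$ discs of radius $2^{-k}$, and let $U^+$ be the union of their doubles. By H\"older's inequality,
\begin{equation}\label{discs}
\mu_\theta(U)\le\int_{U^+}\Psi_k*\mu_\theta\lesssim(M4^{-k})^{1/4}\,2^{k(2-s)/4}S_s(\theta)=(M2^{-ks})^{1/4}S_s(\theta).
\end{equation}

Suppose that $\dim\Pi_\theta(A)<\sigma<s$. Then for any $k_0$ we can cover $\Pi_\theta(A)$ by discs of radii $2^{-k}$, $k\ge k_0$, using at most $2^{k\sigma}$ discs of radius $2^{-k}$. Summing \eqref{discs} over $k$ gives
\[
0<\mu(\R^3)\lesssim S_s(\theta)\sum_{k\ge k_0}2^{-k(s-\sigma)/4}.
\]
As $k_0$ is arbitrary, $S_s(\theta)=\infty$. This proves \eqref{claim}.
\end{proof}

\subsection{Proof of Theorem~\ref{L4}}
Let $K$ be a large integer, to be chosen at the end in terms of $g$ and $\e$. We stress that constants without a subscript do not depend on $K$.

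At the cost of a factor $O_K(1)$, we may assume that for some $w\in\R$,
\begin{gather}
|g''(u)-g''(\wt u)|\le K^{-2}\quad\text{for all }u,\wt u\in J,\label{loc1}\\
\text{each }h_\theta\text{ has spectrum in }\{|\xi_3-w|\le RK^{-2}\}.\label{loc2}
\end{gather}
For \eqref{loc1}, cut $J$ into $O_K(1)$ intervals, using the uniform continuity of $g''$. For \eqref{loc2}, use a smooth partition of unity $\sum_{l\in\mathbb Z}\omega(K^2\xi_3/R-l)=1$ with $\omega$ supported in $[-1,1]$. Only $O(K^2)$ terms matter, and each is an $L^4$ multiplier of norm at most $\|\wh\omega\|_1$.

Let $\cD_n$ be the partition of $J$ into $K^n$ intervals of length $\rho_n=|J|K^{-n}$. Let $N\ge0$ be the least integer with $R\rho_{N+1}^2<1$. Thus
\begin{equation}\label{scales}
R\rho_n^2\ge1\quad(1\le n\le N),\qquad R\rho_N^2<K^2,\qquad K^{2N}\le R.
\end{equation}
Fix a smooth function $\beta$ on $\R$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$, and put
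\[
b_0=1,\qquad b_n=\beta\big(\,\cdot\,/(R\rho_n)\big)\quad(1\le n\le N),\qquad b_{N+1}=0.
\]
Each $b_n$ is the Fourier transform of a complex measure on $\R$ of total variation $O(1)$. If $b=\wh\kappa$ for such a measure $\kappa$, and $I\subset J$ is an interval, define
\begin{equation}\label{phys}
T_{I,b}f(x)=\chi(x_1)\int_I\int_\R f_\theta\big(\Pi_\theta x-v(1,g'(\theta))\big)\,d\kappa(v)\,d\nu(\theta).
\end{equation}
By Minkowski's inequality, this operator is bounded on $L^p$ for $1\le p\le\infty$. Since $\phi_\xi'(\theta)=\xi'\cdot(1,g'(\theta))$, for $f\in L^2$ we have
\begin{equation}\label{freq}
\wh{T_{I,b}f}(\xi)=\int_I\wh\chi(\phi_\xi(\theta))\,b(\phi_\xi'(\theta))\,\wh{f_\theta}(\xi')\,d\nu(\theta).
\end{equation}

For $I\in\cD_n$, let
\[
F_I=T_{I,b_n}h\quad(n\le N+1),\qquad G_I=T_{I,b_n-b_{n+1}}h\quad(n\le N).
\]
Then $F_J=Th$, and $F_I=0$ for $I\in\cD_{N+1}$. For $I\in\cD_n$ with $n\le N$, we have the high-low decomposition
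\begin{equation}\label{highlow}
F_I=G_I+\sum_{I'\subset I}F_{I'},
\end{equation}
where $I'$ runs over the $K$ intervals of $\cD_{n+1}$ contained in $I$.

\medskip
\noindent\fbox{The high part}
\smallskip

Let $0\le n\le N$, $I\in\cD_n$ and $b=b_n-b_{n+1}$. For $\xi\in\R^3$, let $W_\xi$ be the set of $\theta\in I$ with $|\phi_\xi(\theta)|\le1$ and $b(\phi_\xi'(\theta))\ne0$. We claim that
\begin{equation}\label{sublevel}
\nu(W_\xi)\lesssim_K(R\rho_n)^{-t}.
\end{equation}
If $n=N$, this holds because $|I|=\rho_N<K^2/(R\rho_N)$. If $n<N$, then $|\phi_\xi'|\ge R\rho_{n+1}$ on $W_\xi$. As $\phi_\xi''=\xi_3g''$ does not change sign, the set where $|\phi_\xi'|\ge R\rho_{n+1}$ consists of at most two intervals. On each of them, $|\phi_\xi|\le1$ only on a subinterval of length at most $2/(R\rho_{n+1})=2K/(R\rho_n)$. This proves \eqref{sublevel}.

For any $f\in L^2$, with no condition on its spectrum, \eqref{freq}, \eqref{sublevel} and Cauchy--Schwarz give
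\[
|\wh{T_{I,b}f}(\xi)|^2\lesssim_K(R\rho_n)^{-t}\int_I|\wh\chi(\phi_\xi(\theta))|^2\,|\wh{f_\theta}(\xi')|^2\,d\nu(\theta).
\]
Integrate first in $\xi_1$ and then in $\xi'$. By Plancherel's theorem, $T_{I,b}$ has norm $\lesssim_K(R\rho_n)^{-t/2}$ from $L^2(I\times\R^2)$ to $L^2(\R^3)$. By \eqref{phys}, its norm on $L^\infty$ is $\lesssim\nu(I)$. The Riesz--Thorin theorem now yields
\[
\|G_I\|_4\lesssim_K(R\rho_n)^{-t/4}\,\nu(I)^{1/2}\,\|h\|_{L^4(I\times\R^2)}.
\]
We square, sum over $I$, and use Cauchy--Schwarz and $\sum_I\nu(I)^2\le\rho_n^t$. The powers of $\rho_n$ cancel:
\begin{equation}\label{high}
\sum_{I\in\cD_n}\|G_I\|_4^2\lesssim_K(R\rho_n)^{-t/2}\Big(\sum_{I\in\cD_n}\nu(I)^2\Big)^{1/2}\|h\|_4^2\le R^{-t/2}\|h\|_4^2.
\end{equation}

\medskip
\noindent\fbox{The low part}
\smallskip

The sum in \eqref{highlow} vanishes when $n=N$. So let $n<N$ and $I\in\cD_n$, and write $r=\rho_{n+1}$. By \eqref{freq} and \eqref{loc2}, the spectrum of $F_{I'}$ lies in the compact set $\Omega(I')$ of all $\xi$ such that $R/2\le|\xi'|\le2R$, $|\xi_3-w|\le RK^{-2}$, and
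\begin{equation}\label{Omega}
|\phi_\xi(\theta)|\le1,\quad|\phi_\xi'(\theta)|\le2Rr\qquad\text{for some }\theta\in\overline{I'}.
\end{equation}

\begin{lemma}\label{biorth}
If $K$ is large enough in terms of $g$, then each point of $\R^3$ belongs to $\Omega(I')+\Omega(I'')$ for only $O(1)$ pairs $I',I''\subset I$. The bound does not depend on $K$.
\end{lemma}

We first finish the proof of the theorem. The product $F_{I'}F_{I''}$ has spectrum in $\Omega(I')+\Omega(I'')$. By Plancherel's theorem, Lemma~\ref{biorth} and Cauchy--Schwarz,
\begin{equation}\label{low}
\Big\|\sum_{I'\subset I}F_{I'}\Big\|_4^4
=\Big\|\sum_{I',I''}F_{I'}F_{I''}\Big\|_2^2
\lesssim\sum_{I',I''}\|F_{I'}F_{I''}\|_2^2
\le\Big(\sum_{I'\subset I}\|F_{I'}\|_4^2\Big)^2.
\end{equation}

\medskip
\noindent\fbox{The recursion}
\smallskip

Let $Q_n=\big(\sum_{I\in\cD_n}\|F_I\|_4^2\big)^{1/2}$, so that $Q_0=\|Th\|_4$ and $Q_{N+1}=0$. By \eqref{highlow}, \eqref{high}, \eqref{low} and the triangle inequality,
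\[
Q_n\le C_0Q_{n+1}+C_KR^{-t/4}\|h\|_4\qquad(0\le n\le N),
\]
where $C_0\ge2$ does not depend on $K$. Hence $Q_0\le2C_0^NC_KR^{-t/4}\|h\|_4$. Choose $K$ large enough for Lemma~\ref{biorth} and so that $C_0\le K^{2\e}$. Then $C_0^N\le R^\e$ by \eqref{scales}, and Theorem~\ref{L4} follows. \qed

\begin{proof}[Proof of Lemma~\ref{biorth}]
Let $\xi\in\Omega(I')$, and take $\theta$ as in \eqref{Omega}. Since $\xi_2=\phi_\xi'(\theta)-\xi_3g'(\theta)$ and $r\le K^{-1}$,
\[
R/2\le|\xi_2|+|\xi_3|\le2RK^{-1}+(1+\|g'\|_\infty)(|w|+RK^{-2}).
\]
For large $K$ this forces $|w|\gtrsim R$. Put $q=wg''(\theta_0)/2$, where $\theta_0$ is a fixed point of $J$. The number $q$ does not depend on $\xi$ or $I'$, and $|q|\gtrsim R$. By \eqref{loc1} and the bound on $|\xi_3-w|$,
\[
\phi_\xi''/q=2+O(K^{-2})\quad\text{on }J.
\]
For $u\in\overline I$ we have $|u-\theta|\le Kr$, so Taylor's formula gives
\[
\frac{\phi_\xi(u)}q=\frac{\phi_\xi(\theta)}q+\frac{\phi_\xi'(\theta)}q(u-\theta)+(u-\theta)^2+O(r^2).
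\]
By \eqref{Omega} and \eqref{scales}, $|\phi_\xi(\theta)/q|\lesssim R^{-1}\le r^2$ and $|\phi_\xi'(\theta)/q|\lesssim r$. Completing the square, we find a point $p$ within $O(r)$ of $I'$ such that
\begin{equation}\label{square}
\phi_\xi(u)/q=(u-p)^2+O(r^2)\qquad(u\in\overline I).
\end{equation}

Now suppose that $\zeta=\xi+\wt\xi$ with $\xi\in\Omega(I')$ and $\wt\xi\in\Omega(I'')$. Let $p$ and $\wt p$ be the corresponding points, and write $\{p,\wt p\}=\{c-d,c+d\}$ with $d\ge0$. Adding the two instances of \eqref{square} gives
\[
\phi_\zeta(u)/q=2(u-c)^2+2d^2+O(r^2)\qquad(u\in\overline I).
\]
Let $m$ be the minimum of $\phi_\zeta/q$ on $\overline I$, and let $u_*$ be the leftmost point where it is attained. Both are determined by $\zeta$. Since $c$ is within $O(r)$ of $I$,
\[
2(u_*-c)^2+2d^2-O(r^2)\le m\le2d^2+O(r^2).
\]
It follows that $c=u_*+O(r)$ and $m=2d^2+O(r^2)$, whence $d=\sqrt{m_+/2}+O(r)$ with $m_+=\max\{m,0\}$. So each of $I'$ and $I''$ lies within $O(r)$ of one of the two points $u_*\pm\sqrt{m_+/2}$. The intervals of $\cD_{n+1}$ have length $r$, so there are $O(1)$ such pairs.
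\end{proof}

\section{Proof of Theorem~\ref{area}}

Let $2<a<\alpha$. After a dilation, choose a non-zero $a$-Frostman measure $\mu$ supported in $A\cap B(0,1)$. Proposition~\ref{prop} with $s=2$ shows that
\[
\sum_{j\ge0}\|P_j\mu_\theta\|_{4/3}<\infty
\]
for all $\theta$ outside a set of dimension at most $3-a$. For such $\theta$ the series $\sum_jP_j\mu_\theta$ converges in $L^{4/3}$. It also converges to $\mu_\theta$ in the sense of distributions, so $\mu_\theta$ is absolutely continuous. Since $\mu_\theta$ is non-zero and is supported in a compact subset of $\Pi_\theta(A)$, we conclude that $\cH^2(\Pi_\theta(A))>0$. Letting $a\to\alpha$ completes the proof. \qed

\end{document}
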